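# A short proof that λ-symmetries are shadows of nonlocal symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catalano Ferraioli proved that the λ-symmetries of an ordinary differential equation are exactly the shadows of certain symmetries of the equation extended by $w'=\lambda$. His proof derives a partial differential equation for the missing $w$-component and then invokes an existence theorem. We show that this component can simply be written down: it is the λ-symmetry applied to $\int\lambda\,dt$. Both directions of the theorem then follow in a few lines. We also solve a reconstruction example left open in the original paper, and show that the theorem cannot be made global.

## 1. Known results and what is new

Muriel and Romero [1] introduced λ-symmetries. Catalano Ferraioli [2, Proposition 1] proved:

> An equation $v_k=f$ admits a λ-symmetry if and only if the system $\{v_k=f,\ w_1=\lambda\}$ admits a semi-classical symmetry $Y$ with $[\partial_w,Y]=Y$.

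More precisely, he shows that every such $Y$ determines a λ-symmetry, and that every λ-symmetry arises in this way. The second assertion rests on a non-characteristic Cauchy problem, so it is local.

The proof in [2] prolongs a vector field with unknown $w$-component $e^w\chi$ to an infinite jet space and imposes tangency. In the notation of Section 2, this gives the *reconstruction equation*

$$(D+\lambda)\chi=Z\lambda+\lambda\,(D+\lambda)\rho. \tag{1}$$

The existence theorem for first-order PDEs is then applied to (1), for each λ-symmetry separately. A further computation gives the converse.

This is the simplest proof of the general statement that I know in the literature. The theorem is used in [3], and Muriel and Romero recover it in their study of nonlocal symmetries of second-order equations [4, §5]. The review [5, Proposition 3] restates it and refers to [2] for the detailed proof.

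**What is new.** We replace the coordinate $w$ by the first integral $s=w-\int\lambda\,dt$ and take the lift that leaves $s$ fixed. The condition that produced (1) then reads $0=0$. Consequently:

- Equation (1) is neither derived nor solved, and no infinite jets are needed.
- The lift is given by a formula, and one integral serves all λ-symmetries with the given λ.
- One observation proves both directions.

The only existence result used is the existence, uniqueness and smooth dependence of solutions of the given ODE. Section 3 contains the whole proof. Sections 4 and 5 are complements.

**Credit.** That an exponential factor turns λ-prolongation into ordinary prolongation goes back to [1, §5] and to Olver's exponential vector fields [6]. Commutator tests for λ-symmetries also appear in [1]. Writing λ locally as a total derivative underlies the gauge interpretation in [5, 7] and the dictionary $\lambda=DQ/Q$ in [8, §6]. It is standard that a covering defined by an exact form is trivial; see [9] for coverings. The contribution here is to use this trivialization to eliminate the reconstruction step. I have not seen that argument, or the resulting formula (4), elsewhere.

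## 2. Definitions and statement

Everything is smooth. Consider an equation of order $k\ge1$,

$$v_k=f(t,v_0,\dots,v_{k-1}),\qquad v_0=v,$$

and a function $\lambda(t,v,v_1)$. Identify the equation with an open set $M\subset\mathbb R^{k+1}$ with coordinates $t,v_0,\dots,v_{k-1}$. On $M$, the symbol $v_k$ means $f$.

The system $\{v_k=f,\ w_1=\lambda\}$ is the manifold $M\times\mathbb R$ with the vector field

$$D=\partial_t+\sum_{i<k}v_{i+1}\partial_{v_i}+\lambda\,\partial_w .$$

We regard functions on $M$ as functions independent of $w$. On these, $D$ is the total derivative restricted to the equation.

**λ-symmetries** [2, Definitions 3 and 4]. Given $X=\rho(t,v)\partial_t+\psi(t,v)\partial_v$, put

$$\psi_0=\psi,\qquad \psi_{i+1}=(D+\lambda)\psi_i-v_{i+1}(D+\lambda)\rho\quad(0\le i<k), \tag{2}$$

$$Z=\rho\,\partial_t+\sum_{i<k}\psi_i\,\partial_{v_i}.$$

The $\psi_i$ are the coefficients of the λ-prolongation $X^{[\lambda,k]}$, restricted to the equation. We call $X$ a *λ-symmetry* if $X^{[\lambda,k]}$ is tangent to the equation, that is, if

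$$Zf=\psi_k .$$

**Nonlocal symmetries** [2, Definition 2 and §3.1]. A *nonlocal symmetry* is a vector field $Y$ on $M\times\mathbb R$ with $[Y,D]=\mu D$ for some function $\mu$. It is *semi-classical* if its components $Yt$ and $Yv$ depend only on $(t,v,w)$.

The condition $[\partial_w,Y]=Y$ says that each component of $Y$ is $e^w$ times a function on $M$. So every semi-classical nonlocal symmetry with $[\partial_w,Y]=Y$ satisfies

$$Yt=e^w\rho(t,v),\qquad Yv=e^w\psi(t,v) \tag{3}$$

for a unique $X=\rho\partial_t+\psi\partial_v$. We call such a symmetry $Y$ a *lift* of $X$. The same definitions apply over any open set $U\subset M$.

**Theorem.**

**(a)** *If $X$ has a lift over an open set $U\subset M$, then $X$ is a λ-symmetry on $U$.*

**(b)** *Every point of $M$ has a neighbourhood $U$ carrying a function $h$ with $Dh=\lambda$. For any such $U$ and $h$, every λ-symmetry $X$ has the following lift on $U\times\mathbb R$:*

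$$\boxed{\,Y=e^w\bigl(Z+(Zh)\,\partial_w\bigr).\,} \tag{4}$$

This is Proposition 1 of [2], with the lift made explicit.

## 3. Proof

Applying $[Y,D]=\mu D$ to $t$ gives $\mu=-D(Yt)$. So $Y$ is a nonlocal symmetry if and only if

$$Y(Dg)=D(Yg)-D(Yt)\,Dg \tag{$T_g$}$$

for all functions $g$. This expresses an equality of vector fields, so it suffices to check it on *any one* coordinate system. For $g=t$ it always holds.

Since $D(e^wg)=e^w(D+\lambda)g$, the recursion (2) gives the following for $0\le i<k$:

$$\text{if } Yt=e^w\rho \text{ and } Yv_i=e^w\psi_i,\quad\text{then } (T_{v_i}) \text{ reads } Yv_{i+1}=e^w\psi_{i+1}. \tag{5}$$

**(a)** Let $Y$ be a lift of $X$. By (3), (5) and induction, $Yv_i=e^w\psi_i$ for all $i\le k$. The cases $i<k$ give $Yf=e^wZf$, and the case $i=k$ gives $Yf=e^w\psi_k$. Hence $Zf=\psi_k$.

**(b)** Let $t_0$ be the $t$-coordinate of the given point. For $m\in M$, let $\gamma_m$ be the maximal solution curve through $m$, parametrized by $t$. On the open set $U$ of those $m$ for which $\gamma_m(t_0)$ is defined, put

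$$h(m)=\int_{t_0}^{t(m)}\lambda(\gamma_m(\tau))\,d\tau. \tag{6}$$

This function is smooth, and differentiating along a solution gives $Dh=\lambda$.

Now take any $h$ with $Dh=\lambda$ and define $Y$ by (4). It satisfies (3) and $[\partial_w,Y]=Y$. We check $(T_g)$ in the coordinates $t,v_0,\dots,v_{k-1},s$, where $s=w-h$.

- We have $Yv_i=e^w\psi_i$ for $i<k$ by definition, and for $i=k$ because $Zf=\psi_k$. By (5), every $(T_{v_i})$ holds.
- We have $Ds=0$ and $Ys=0$, so $(T_s)$ reads $0=0$. ∎

## 4. Complements

**Infinite jets.** In [2], nonlocal symmetries are also described as infinitely prolonged fields tangent to the prolonged system. The two descriptions agree. Indeed, $M\times\mathbb R$ is embedded in the infinite jet space by $v_i=D^iv$ and $w_i=D^iw$. For these functions $g$, condition $(T_g)$ is exactly the prolongation formula.

**Domain.** The set $U$ does not depend on $X$. If all maximal solutions are defined at a common time $t_0$, then $U=M$ and the lift is global.

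**All lifts.** The same proof gives the general solution of the reconstruction problem.

**Corollary.** *Let $Dh=\lambda$ on $U$. The lifts of a λ-symmetry $X$ over $U$ are exactly the fields $e^w(Z+\chi\partial_w)$ with*

$$\chi=Zh+e^{-h}J,\qquad J\in C^\infty(U),\quad DJ=0 .$$

*Proof.* By the proof of (a), any lift has the form $Y=e^w(Z+\chi\partial_w)$ with $\chi\in C^\infty(U)$. By (5), every such field satisfies all the $(T_{v_i})$. Put $J=e^h(\chi-Zh)$. Then $Ys=e^sJ$, so $(T_s)$ is equivalent to $DJ=0$. ∎

**An example.** Example 3 of [2] is

$$v_2=\frac{v_1^2}{v}+\Bigl(v+\frac tv\Bigr)v_1-1,\qquad \lambda=v+\frac tv,\qquad X=v\partial_v .$$

Equation (1) is left unsolved there for this example. Formula (4) solves it.

The function $c=(v_1+t)/v-v$ satisfies $Dc=Zc=0$ [2, Example 5]. In the coordinates $(t,v,c)$ we therefore have $Z=v\partial_v$ and $Dv=v^2+cv-t$. Let

$$a(t,c)=e^{ct/2}\operatorname{Ai}(t+c^2/4),\qquad P=a_t+va .$$

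Airy's equation gives $a_{tt}=ca_t+ta$, and hence $DP=(v+c)P$. So $h=\log(P^2/|v|)-ct$ satisfies $Dh=\lambda$ wherever $P\ne0$, and

$$\chi=Zh=\frac{va-a_t}{va+a_t}.$$

Near a zero of $P$, use $\operatorname{Bi}$ in place of $\operatorname{Ai}$.

## 5. The theorem cannot be made global

Locality is left implicit in the statement in [2]. It cannot be removed, even for polynomial data and even if one asks only that *some* nonzero $X$ should lift.

**Proposition.** *Let $F=v^2-2tv^3$ and $\lambda=F_v$. On $M=\mathbb R^4$ consider the third-order equation*

$$\frac{d^2}{dt^2}\bigl(v_1-F(t,v)\bigr)=0 .$$

*Then $\partial_v$ is a λ-symmetry on $M$, but no nonzero $X$ has a lift over all of $M$.*

*Proof.* Use the global coordinates $t$, $v$, $p=v_1-F$, $q=Dp$. On functions on $M$,

$$D=\partial_t+(F+p)\partial_v+q\,\partial_p .$$

*Step 1: the λ-symmetries are the constant multiples of $\partial_v$.* Put $Q=\psi-\rho v_1$. Induction in (2) gives $\psi_i=(D+\lambda)^iQ+\rho\,Dv_i$. Hence $\psi_3-Zf=e^{-w}\ell(e^wQ)$, where

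$$\ell=D^3-\sum_{i<3}f_{v_i}D^i=D^2\circ(D-\lambda)$$

is the linearization of the equation. So $X$ is a λ-symmetry if and only if

$$(D+\lambda)^2DQ=0. \tag{7}$$

Constants $Q$ satisfy (7).

Conversely, assume (7) and write $Q=b(t,v)-\rho(t,v)p$. The left side of (7) is a polynomial in $p,q$. Its $q^2$-coefficient is $-3\rho_v$, so $\rho=\rho(t)$. Its $p^3$-coefficient is then $b_{vvv}$, so $Q$ is a polynomial in $v$.

The operator $D+\lambda$ is injective on polynomials in $v$ with coefficients smooth in $(t,p,q)$, because it turns a leading term $\beta v^d$ into the leading term $-2(d+3)t\beta v^{d+2}$. Thus

$$0=DQ=b_t+(F+p)b_v-\rho'p-\rho q .$$

This forces $\rho=0$ and $b$ constant. By part (a) of the Theorem, it remains to show that $\partial_v$ has no global lift.

*Step 2: a global lift would give a global primitive of λ.* Suppose $e^w(Z+\chi\partial_w)$ is a global lift of $\partial_v$. Then $(T_w)$ reads $(D+\lambda)\chi=\lambda_v$. On the plane $p=q=0$ this becomes $\chi_t=(\lambda-F\chi)_v$. Hence

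$$\chi\,dv+(\lambda-F\chi)\,dt=dH$$

for some $H\in C^\infty(\mathbb R^2)$. Every solution of $v'=F$ on $[-1,1]$ therefore satisfies

$$\int_{-1}^{1}\lambda\,dt=H(1,v(1))-H(-1,v(-1)). \tag{8}$$

*Step 3: no such $H$ exists.* For $\varepsilon>0$, let $u(t)$ be the unique root of

$$(u-t)(u+2t)^2=\varepsilon,\qquad u>\max(t,-2t).$$

In this range the left side increases from $0$ to $\infty$, with $u$-derivative $3u(u+2t)>0$. So $u$ is smooth and positive on $\mathbb R$, and $u'=(2t-u)/u$. Thus $v=1/u$ solves $v'=F$, and along this solution

$$\lambda=\frac2u-\frac{6t}{u^2}=-\frac{d}{dt}\log\bigl(u^3(u+2t)\bigr).$$

As $\varepsilon\to0$, we have $u(1)\to1$ and $u(-1)\to2$. The left side of (8) therefore tends to $-\infty$, while the right side tends to the finite number $H(1,1)-H(-1,\tfrac12)$. This is a contradiction. ∎
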